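# Adaptive warped estimation for random coefficient regression with an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the density of the coefficients in the linear random coefficient model, assuming that it is compactly supported and has Sobolev smoothness $s>0$. We determine the minimax quadratic risk, up to constants, for every law of the regressors and in every dimension. It is attained by one estimator that knows neither $s$ nor the design, and that combines a linear warping of the design with a Goldenshluger–Lepski rule. We deduce a necessary and sufficient condition for the classical tomographic rate, the rates under polynomial tails, and the exact asymptotic risk for bounded and light-tailed regressors. For Gaussian regressors the risk is of order $(\log n)^{-3s}$.

## 1. Introduction

Random coefficient models describe populations whose members respond differently to the same covariates. They are a standard way of handling unobserved heterogeneity in econometrics, and they share their mathematical structure with emission tomography.

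We observe $n$ independent copies $(X_i,Y_i)$ of a pair satisfying
$$Y=\beta_0+\beta_1X^{(1)}+\dots+\beta_dX^{(d)} .$$
The vector $\beta\in\mathbb R^D$, $D=d+1$, is independent of $X$ and has a density $f$, which is our target. The law $\mu$ of $X$ is unknown and arbitrary. With $\langle x\rangle=(1+|x|^2)^{1/2}$, set
$$z(x)=\frac{(1,x)}{\langle x\rangle},\qquad Z=z(X),\qquad U=\frac{Y}{\langle X\rangle}=Z\cdot\beta .$$
Thus $f$ is seen through its Radon transform in the random direction $Z$. Directions near the equator $\{z_0=0\}$ occur only when $|X|$ is large, so most designs sample them very poorly.

The nonparametric study of this model goes back to Beran and Hall [1] and Beran et al. [2]. Feuerverger and Vardi [6] connected it with emission tomography, whose minimax theory for uniform directions is due to Johnstone and Silverman [11]. For compactly supported Sobolev densities, Hoderlein et al. [9] obtained the rate $n^{-2s/(2s+2d+1)}$. This result needs the density of $Z$ to be bounded away from zero, so that $X$ has tails at least as heavy as a Cauchy law.

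Two later works relax this condition. Holzmann and Meister [10] treat one regressor with density of order $\langle x\rangle^{-1-\gamma}$, $\gamma>2$, and find the pointwise rate $n^{-2s/((s+2)\gamma)}$ on a Hölder class. Gaillac and Gautier [7] treat regressors with limited variation and find logarithmic rates under Sobolev smoothness. Both allow unbounded coefficients, so their classes differ from that of [9]. To our knowledge, the minimax rate in the setting of [9] has remained open for general designs, including Gaussian and Student regressors.

*Our contributions.* We solve this problem for every $\mu$. Theorems 3.4 and 3.5 show that the minimax risk is of order $m_n^{-2s}$, where $m_n$ is read off the Christoffel function of the law of $Z$. The constants do not depend on $\mu$, and adaptation to $\mu$ and $s$ costs no logarithmic factor. Some consequences are listed below; $r$, $R$ and $R_0$ are the parameters of the class in Definition 3.2.

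| Design density $f_X$ | Minimax risk |
|---|---|
| $\int\langle x\rangle^{-2d-2}f_X(x)^{-1}dx<\infty$, and only then | $\asymp n^{-2s/(2s+2d+1)}$ |
| $f_X\asymp\langle x\rangle^{-d-\gamma}$, $\gamma>2$ | $\asymp n^{-2s/(2s+2d-1+\gamma)}$ |
| standard Gaussian | $\sim(R^2-R_0^2)\big(27r^2/(4\log^3n)\big)^{s}$ |
| uniform on the centered ball of radius $x_0$ | $\sim(R^2-R_0^2)\big(2r\operatorname{arcsinh}(1/x_0)/\log n\big)^{2s}$ |

Our procedure resembles that of Nguyen, Pham Ngoc and Rivoirard [18] for circular responses. They regress trigonometric functions of an angle on the covariate. They warp the design to a uniform one, following [13], so that no density estimate appears in a denominator. They then tune the estimator by concentration inequalities and the rule of [8]. We follow them in this last step. Our warping is a linear map on features instead of a distribution function, and amounts to least squares. This works in any dimension and creates no bias.

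We also use the ridge polynomials of [15, 19], which [5, 16] applied to tomography with incomplete directions, and the stability argument of [4]. Exact constants with a dominating bias occur in deconvolution [3].

*Plan.* Section 2 builds the estimator and Section 3 states the general results. Section 4 computes the rates for specific designs. The proofs are in Section 5.

*Notations.* $\mathbb B$ and $\mathbb S$ are the unit ball and sphere of $\mathbb R^D$, and $\sigma$ is the uniform probability on $\mathbb S$. The norm and inner product of $\mathbb L^2(\mathbb R^D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Functions on $\mathbb B$ are extended by zero. We set
$$\mathcal Fh(\xi)=\int e^{i\xi\cdot a}h(a)\,da,\qquad |h|_s^2=(2\pi)^{-D}\int|\xi|^{2s}|\mathcal Fh(\xi)|^2d\xi .$$
The positive constants $c,C$ may change from line to line.

## 2. The estimation procedure

### 2.1. The framework of random coefficients

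We assume that $|\beta|\le r$ for a known $r$, and choose the unit of $Y$ so that $r<1$. Then $\Theta=\arccos U$ is an angular response.

Let $w(u)$ be the $d$-dimensional volume of the slice $\{a\in\mathbb B:z\cdot a=u\}$. Let $(p_k)$ be the orthonormal polynomials for the weight $w\propto(1-u^2)^{d/2}$. These are Gegenbauer polynomials, and by [21, Theorem 8.21.8],
$$p_*:=\sup_k\sup_{|u|\le r}|p_k(u)|<\infty .$$

Let $\mathcal O_k\subset\mathbb L^2(\mathbb B)$ be the space of polynomials of degree at most $k$ orthogonal to all those of lower degree. Its dimension is $N_k=\binom{k+d}{d}$. Let $f_k$ be the projection of $f$ on $\mathcal O_k$, and let $\Phi_k(z)$ be the function $a\mapsto p_k(z\cdot a)$ on $\mathbb B$. By Lemma 5.1, $\Phi_k(z)$ is a unit vector of $\mathcal O_k$ and
$$\mathbb E[p_k(\cos\Theta)\mid X]=\langle f_k,\Phi_k(Z)\rangle,\qquad N_k\int\Phi_k\otimes\Phi_k\,d\sigma=\mathrm{Id}. \tag{1}$$
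If the directions were uniform, $f_k$ would therefore be a plain expectation.

### 2.2. Warping strategy

Consider the operator $\Gamma_k=\sum_{i=1}^n\Phi_k(Z_i)\otimes\Phi_k(Z_i)$ on $\mathcal O_k$. When it is invertible, define the warped design and the warped target by
$$\widetilde\Phi_{k,i}=\Gamma_k^{-1/2}\Phi_k(Z_i),\qquad g_k=\Gamma_k^{1/2}f_k .$$
The regression function is unchanged, since $\langle g_k,\widetilde\Phi_{k,i}\rangle=\langle f_k,\Phi_k(Z_i)\rangle$. Moreover $\sum_i\widetilde\Phi_{k,i}\otimes\widetilde\Phi_{k,i}=\mathrm{Id}$, which is the property of the uniform design in (1). We estimate $g_k$ as if the design were uniform, and then undo the warping:
$$\widehat g_k=\sum_{i=1}^np_k(\cos\Theta_i)\,\widetilde\Phi_{k,i},\qquad \widehat f_m=\sum_{k=0}^m\Gamma_k^{-1/2}\widehat g_k .$$
The $k$-th summand is the least squares estimator of $f_k$. It is unbiased given the design.

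### 2.3. Degree selection

Set $v_m=\sum_{k\le m}\operatorname{tr}\Gamma_k^{-1}$ and $\lambda_m=\max_{k\le m}\|\Gamma_k^{-1}\|_{\rm op}$, both being infinite if one of these operators is singular. Define
$$\mathcal M=\{m\ge0:(m+1)\lambda_m\le1\},\qquad \operatorname{pen}(m)=2p_*\sqrt{v_m}+\sqrt{(m+1)\lambda_m}.$$
The set $\mathcal M$ is finite and contains $0$. For $m\in\mathcal M$, let
$$A(m)=\max_{m'\in\mathcal M,\ m'\ge m}\big\{\|\widehat f_{m'}-\widehat f_m\|^2-9\operatorname{pen}^2(m')\big\}.$$
Let $\widehat m$ be the smallest minimizer of $A(m)+9\operatorname{pen}^2(m)$. Our estimator is $\widehat f=\widehat f_{\widehat m}$.

## 3. Theoretical results

### 3.1. Minimax rates of convergence

Let $B_m(f)=\|f-\sum_{k\le m}f_k\|$. We begin with an oracle inequality whose leading constant is one.

**Proposition 3.1.** *Let $f\le M$ be supported in $r\mathbb B$. For every $m\in\mathcal M$,*
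$$\mathbb E\big[\|\widehat f-f\|^2\mid X_1,\dots,X_n\big]\le B_m(f)^2+C\operatorname{pen}^2(m)+Ce^{-c\sqrt m},$$
*where $c$ and $C$ depend only on $d,r,M$.*

**Definition 3.2.** Let $s>0$ and $M>1/\operatorname{vol}(r\mathbb B)$. Let $R_0$ be the infimum of $|f|_s$ over densities $f\le M$ supported in $r\mathbb B$. For $R>R_0$, the class $\mathcal S$ consists of those densities with $|f|_s\le R$.

Let $\Pi_k$ be the space of restrictions to $\mathbb S$ of homogeneous polynomials of degree $k$. Multiplication by $|z|^2$ shows that $\Pi_k\subset\Pi_{k+2}$.

**Definition 3.3.** With values in $(0,\infty]$, set
$$K_k(z)=\sup_{P\in\Pi_k,\ P(z)\ne0}\frac{P(z)^2}{\mathbb E P(Z)^2},\qquad I_k=\int K_k\,d\sigma,\qquad V(m)=m^{d+1}\max_{k\le m}I_k .$$
The *resolution* of the design is
$$m_n=\min\{m\ge1:\ m^{2s}V(m)\ge n\}.$$
We say that $V$ is *rapidly varying* if it is finite and $V(\lceil tm\rceil)/V(m)\to\infty$ for every $t>1$.

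**Theorem 3.4.** *There is $C=C(d,s,r,M,R)$ such that, for every $\mu$ and $n$,*
$$\sup_{f\in\mathcal S}\mathbb E\|\widehat f-f\|^2\le C\,m_n^{-2s}.$$
*If $V$ is rapidly varying, $C$ can be replaced by $R^2-R_0^2+o(1)$ as $n\to\infty$.*

### 3.2. Minimax lower bounds

Let $\mathcal R_n(\mu)=\inf_{\widetilde f}\sup_{f\in\mathcal S}\mathbb E\|\widetilde f-f\|^2$. The infimum is over all estimators, which may use $\mu$ and the parameters of $\mathcal S$.

**Theorem 3.5.** *There is $c=c(d,s,r,M,R)>0$ such that, for every $\mu$ and $n$,*
$$\mathcal R_n(\mu)\ge c\,m_n^{-2s}.$$
*If $V$ is rapidly varying, $c$ can be replaced by $(R^2-R_0^2)r^{2s}-o(1)$ as $n\to\infty$.*

The factor $r^{2s}$ between the two constants comes only from the choice of unit. Apply the estimator to $tY$, with $t<1/r$. This multiplies $\|\cdot\|^2$ by $t^{-D}$ and $|\cdot|_s^2$ by $t^{-D-2s}$, and leaves $m_n$ unchanged. In the original unit, Theorem 3.4 then gives the constant $t^{-2s}(R^2-R_0^2)$. Letting $t\uparrow1/r$ proves the following.

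**Corollary 3.6.** *Uniformly in $\mu$ and $n$, we have $\mathcal R_n(\mu)\asymp m_n^{-2s}$. If $V$ is rapidly varying, then*
$$\mathcal R_n(\mu)\sim(R^2-R_0^2)\,(r/m_n)^{2s}.$$

**Remark 3.7.** Identifiability is not assumed. If $d=1$ and $X$ takes exactly $q$ values, then $V(m)=\infty$ precisely when $m\ge q$. The risk is then of order $q^{-2s}$ for all large $n$.

## 4. Examples of designs

Let $f_X$ be the density of the absolutely continuous part of $\mu$. We first characterize the designs for which the rate of [9] holds.

**Proposition 4.1.** *If $\int\langle x\rangle^{-2d-2}f_X(x)^{-1}dx<\infty$, then $\mathcal R_n(\mu)\asymp n^{-2s/(2s+2d+1)}$. Otherwise $n^{2s/(2s+2d+1)}\mathcal R_n(\mu)\to\infty$.*

The next result covers the multivariate Student law with $\gamma$ degrees of freedom. The rate changes where the variance of $X$ becomes finite.

**Proposition 4.2.** *If $X$ has a density $f_X\asymp\langle x\rangle^{-d-\gamma}$ with $\gamma>0$, then*
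$$\mathcal R_n(\mu)\asymp\begin{cases}n^{-2s/(2s+2d+1)},&\gamma<2,\\ (n/\log n)^{-2s/(2s+2d+1)},&\gamma=2,\\ n^{-2s/(2s+2d-1+\gamma)},&\gamma>2.\end{cases}$$

**Proposition 4.3.** *In both cases below, $V$ is rapidly varying, so that Corollary 3.6 gives the exact asymptotic risk.*

*(i) Suppose that $X$ has a density, that $\log f_X$ is locally bounded, and that $-\log f_X(x)\sim b|x|^\rho$ as $|x|\to\infty$, with $b,\rho>0$. Then, with $W=\int_0^{\pi/2}\sin^{\rho+1}\theta\,d\theta$,*
$$m_n\sim\frac{\rho}{2(\rho+1)}\Big(\frac Wb\Big)^{1/\rho}(\log n)^{1+1/\rho}.$$

*(ii) Suppose that $|X|\le x_0$ and that $f_X$ is bounded away from zero on $\{|x|\le x_0\}$. Then $m_n\sim\log n/(2\operatorname{arcsinh}(1/x_0))$.*

For the standard Gaussian law, $\rho=2$, $b=1/2$ and $W=2/3$. Hence $m_n\sim2(\log n/3)^{3/2}$ in every dimension.

## 5. Proofs

### 5.1. Preliminary results

The first lemma is known [15, 19]. We include a short proof.

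**Lemma 5.1.** *Each $\Phi_k(z)$ is a unit vector of $\mathcal O_k$. The map $h\mapsto\langle h,\Phi_k(\cdot)\rangle$ is a bijection from $\mathcal O_k$ onto $\Pi_k$, and $N_k\int\langle h,\Phi_k\rangle^2d\sigma=\|h\|^2$.*

Let $\Sigma_k=\mathbb E\,\Phi_k(Z)\otimes\Phi_k(Z)$. Let $(P_j)$ be an orthonormal basis of $\Pi_k\subset\mathbb L^2(\sigma)$ that diagonalizes the form $P\mapsto\mathbb EP(Z)^2$, with eigenvalues $e_j$. Lemma 5.1 gives
$$I_k=\sum_je_j^{-1}=N_k^{-1}\operatorname{tr}\Sigma_k^{-1},\qquad\sum_jP_j^2\equiv N_k. \tag{2}$$

**Lemma 5.2.** *As $m\to\infty$, $\sup_{f\in\mathcal S}B_m(f)^2\le(R^2-R_0^2+o(1))\,m^{-2s}$.*

The next lemma supplies the radial profiles for the lower bound. We write $J_\nu$ for the Bessel function.

**Lemma 5.3.** *Fix $\eta\in(0,1/4)$ and $p\ge d$. There is $c>0$ such that the following holds for all large $k$, with $\nu=k+\lceil\eta k\rceil$. There is a real vector space $\mathcal W_k$ of dimension at least $ck$, made of functions $\psi(t)=t^kq(t)J_\nu(t)/t^\nu$ with $q$ an even polynomial, on which*
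$$\int_{(0,\infty)\setminus[ck,(1+3\eta)k]}(1+t)^p\psi(t)^2dt\le e^{-ck}\int_0^\infty t^d\psi(t)^2dt<\infty .$$

We use two published inequalities.

**(a) Klein–Rio [14].** Let $\zeta_i$ be independent centered vectors of a Euclidean space, with $\|\zeta_i\|\le H$ and $\sum_i\mathbb E\langle\zeta_i,h\rangle^2\le\omega^2\|h\|^2$ for all $h$. Let $S=\|\sum_i\zeta_i\|$. Then $S\le2\mathbb ES+\omega\sqrt{2x}+4Hx$ with probability at least $1-e^{-x}$.

**(b) Matrix Chernoff [22].** Consider $n$ i.i.d. positive semidefinite $N\times N$ matrices with mean $\mathrm{Id}$ and norm at most $L$. Their sum is $\succeq(n/2)\mathrm{Id}$ with probability at least $1-Ne^{-n/(8L)}$.

### 5.2. Proof of Lemma 5.1

Let $h$ be a polynomial and let $\bar h(u)$ be its average over the slice $\{z\cdot a=u\}$ of $\mathbb B$. Write $a=uz+\sqrt{1-u^2}\,v$, with $v$ in the unit ball of $z^\perp$. Terms that are odd in $v$ average to zero. So $\bar h$ is a polynomial of degree at most $\deg h$, and $\bar h(1)=h(z)$.

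We have $\langle h,\Phi_k(z)\rangle=\int\bar hp_kw$, which vanishes if $\deg h<k$. Hence $\Phi_k(z)\in\mathcal O_k$, and its squared norm is $\int p_k^2w=1$.

If $h\in\mathcal O_k$, then $\bar h$ is orthogonal to all polynomials of lower degree, so it is a multiple of $p_k$. Evaluating at $u=1$ gives $\langle h,\Phi_k(z)\rangle=h(z)/p_k(1)$. This function lies in $\Pi_k$ because $h$ has the parity of $k$.

Since $a\cdot\nabla h-kh$ has degree less than $k$, the divergence theorem gives
$$\int_{\mathbb S}h^2=\int_{\mathbb B}\operatorname{div}(ah^2)=(D+2k)\|h\|^2 .$$
Thus $\int\langle h,\Phi_k\rangle^2d\sigma=c_k\|h\|^2$, and summing over an orthonormal basis gives $c_kN_k=1$. The map is therefore injective, and both spaces have dimension $N_k$. ∎

### 5.3. Proof of Lemma 5.2

Fix $\eta\in(0,1)$ and split $f=f_{\rm low}+f_{\rm high}$ at the frequency $T=(1-\eta)m$. Choose $\kappa>0$ with $(1-\eta)\sinh\kappa<\kappa$. For $0\le t\le T$, the function $u\mapsto e^{-itu}$ is bounded by $e^{T\sinh\kappa}$ on the Bernstein ellipse of parameter $e^\kappa$. Its Chebyshev expansion of degree $m$ thus has error at most $Ce^{-cm}$ on $[-1,1]$. Fourier inversion and $|\mathcal Ff|\le1$ give
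$$B_m(f)\le Cm^De^{-cm}+T^{-s}|f_{\rm high}|_s .$$

Next, $\liminf_m\inf_{f\in\mathcal S}|f_{\rm low}|_s\ge R_0$. Otherwise, take a weak limit of a sequence of densities violating this bound. It is a density bounded by $M$ and supported in $r\mathbb B$. By Fatou's lemma its seminorm is less than $R_0$, a contradiction.

Hence $|f_{\rm high}|_s^2\le R^2-R_0^2+o(1)$ uniformly on $\mathcal S$. Since $\eta$ is arbitrary, the lemma follows. ∎

### 5.4. Proof of Lemma 5.3

Let $\ell=\lceil\eta k\rceil$ and $j=\lfloor\varepsilon k\rfloor$, with $\varepsilon>0$ to be chosen. Let $\mathcal W_k$ consist of the functions given by
$$\psi(\nu u)=J_\nu(\nu u)\,u^{-\ell}q(u),\qquad q\text{ even},\quad\deg q\le2j .$$
Normalize $\max_{[-2,2]}|q|=1$. Chebyshev's growth bound gives $|q(u)|\le u^{2j}$ for $u\ge1$. We also have $|J_\nu|\le1$ and $|J_\nu(\nu u)|\le(eu/2)^\nu$. Since $\nu\le2k$,
$$|\psi(\nu u)|\le u^{2j-\ell}\quad(u\ge1+\eta),\qquad|\psi(\nu u)|\le10^{-k}\quad(0\le u\le1/20). \tag{3}$$

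Debye's formula [24, §8.41] states that, uniformly on compact subsets of $(1,\infty)$,
$$J_\nu(\nu u)=\Big(\frac{2}{\pi\nu\sqrt{u^2-1}}\Big)^{1/2}\Big\{\cos\Big(\nu\sqrt{u^2-1}-\nu\arccos\tfrac1u-\tfrac\pi4\Big)+O(\nu^{-1})\Big\}.$$
For large $k$, we thus have $J_\nu(\nu u)^2\ge c/\nu$ on a subset of $[1+\eta/4,1+\eta/2]$ of measure at least $\eta/8$.

Remez's inequality gives $1\le(16/|E|)^{2j}\sup_E|q|$ for measurable $E\subset[-2,2]$. So $|q|\ge(\eta/256)^{2j}$ on $[-2,2]$ outside a set of measure at most $\eta/16$. Therefore
$$\int_0^\infty t^d\psi^2\ge c\,(1+\eta/2)^{-2\ell}(\eta/256)^{4j}. \tag{4}$$

By (3), the integral of $(1+t)^p\psi^2$ outside $[\nu/20,(1+\eta)\nu]$ is at most $C\nu^{p+1}\{(1+\eta)^{4j-2\ell}+10^{-2k}\}$. For $\varepsilon$ small enough, this is exponentially smaller than (4). Finally, $(1+\eta)\nu\le(1+3\eta)k$ for large $k$. ∎

### 5.5. Proofs of main results

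#### 5.5.1. Proof of Proposition 3.1

We work conditionally on the design. For $m\in\mathcal M$, let $S_m=\|\widehat f_m-\sum_{k\le m}f_k\|=\|\sum_i\zeta_i\|$, where
$$\zeta_i=\sum_{k\le m}\big(p_k(U_i)-\mathbb Ep_k(U_i)\big)\,\Gamma_k^{-1}\Phi_k(Z_i).$$
Then $\mathbb ES_m^2\le p_*^2v_m$ and $\|\zeta_i\|^2\le4p_*^2(m+1)\lambda_m^2\le4p_*^2\lambda_m$. The density of $U_i$ is at most $Mw$. So for $h=\sum_{k\le m}h_k$ with $h_k\in\mathcal O_k$, orthonormality of the $p_k$ gives
$$\sum_i\mathbb E\langle\zeta_i,h\rangle^2\le M\sum_{k\le m}\langle h_k,\Gamma_k^{-1}h_k\rangle\le M\lambda_m\|h\|^2 .$$
By (a), $S_m\le2p_*\sqrt{v_m}+C\sqrt{\lambda_m}(1+x)$ with probability at least $1-e^{-x}$. Integration gives $\mathbb E(S_m-\operatorname{pen}(m))_+^2\le C\lambda_me^{-c\sqrt m}$.

Let $\Delta=\max_{k\in\mathcal M}(S_k-\operatorname{pen}(k))_+$. On $\mathcal M$, the sequence $\lambda_k$ is nondecreasing and at most $1$. Summing over $k\le m$ and $k>m$ separately gives, for every $m\in\mathcal M$,
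$$\mathbb E\Delta^2\le C\lambda_m+Ce^{-c\sqrt m}. \tag{5}$$

Set $\operatorname{crit}(m)=9\operatorname{pen}^2(m)-\|\widehat f_m\|^2$. By orthogonality,
$$A(m)+9\operatorname{pen}^2(m)=\operatorname{crit}(m)-\min_{m'\ge m}\operatorname{crit}(m'),$$
so $\widehat m$ minimizes $\operatorname{crit}$. Fix $m\in\mathcal M$, and write $p=\operatorname{pen}(m)$ and $\widehat p=\operatorname{pen}(\widehat m)$.

*Case 1: $\widehat m\le m$.* Then $\|\widehat f-\widehat f_m\|\le3p$. Hence $\|\widehat f-f\|^2\le B_m(f)^2+(4p+\Delta)^2$.

*Case 2: $\widehat m>m$.* Then $\|\widehat f-\widehat f_m\|\ge3(\widehat p-p)$. The noise in this difference has norm at most $S_{\widehat m}\le\widehat p+\Delta$, so
$$\alpha:=\Big\|\sum_{m<k\le\widehat m}f_k\Big\|\ge2\widehat p-3p-\Delta .$$
Also $\|\widehat f-f\|^2=B_m(f)^2-\alpha^2+S_{\widehat m}^2$. If $\widehat p\ge3p+2\Delta$, then $\alpha\ge S_{\widehat m}$. Otherwise $S_{\widehat m}\le3(p+\Delta)$.

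In all cases $\|\widehat f-f\|^2\le B_m(f)^2+16(p+\Delta)^2$, and (5) concludes the proof. ∎

#### 5.5.2. Proof of Theorem 3.4

Proposition 3.1 with $m=0$ bounds the conditional risk by a constant for every design. This proves the first claim when $m_n$ is below any fixed constant.

Now let $m_0\le m<m_n$, with $m_0$ a large constant, so that $V(m)<nm^{-2s}$. By (2), for $k\le m$,
$$\|\Sigma_k^{-1}\|_{\rm op}\le\operatorname{tr}\Sigma_k^{-1}\le CV(m)/m .$$
Apply (b) to the rank-one operators built from $\Sigma_k^{-1/2}\Phi_k(Z_i)$, whose norms are at most $\|\Sigma_k^{-1}\|_{\rm op}$. Outside an event of probability at most $Cm^{d+1}e^{-cm}$, we get $\Gamma_k\succeq n\Sigma_k/2$ for all $k\le m$. In that case
$$v_m+(m+1)\lambda_m\le CV(m)/n\le Cm^{-2s},$$
and in particular $m\in\mathcal M$. Proposition 3.1 yields
$$\mathbb E\|\widehat f-f\|^2\le B_m(f)^2+CV(m)/n+Ce^{-c\sqrt m}.$$
The choice $m=m_n-1$ and Lemma 5.2 prove the first claim.

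If $V$ is rapidly varying, then $m_n\to\infty$. For $m=\lfloor(1-\eta)m_n\rfloor$ we have $V(m)=o(V(m_n-1))=o(nm_n^{-2s})$. The second claim follows from Lemma 5.2 on letting $\eta\to0$. ∎

#### 5.5.3. Proof of Theorem 3.5

Fix $\eta\in(0,1/4)$ with $2\eta<R^2-R_0^2$, and set $r_1=(1-2\eta)r$. Constants may depend on $\eta$, but not on $\mu$, $n$ or $m$. We show that for $m\ge m_0$ and
$$0<\mathcal E\le\mathcal E_m:=\frac{R^2-R_0^2-2\eta}{(1+\eta)^2}\Big(\frac{r_1}{(1+4\eta)m}\Big)^{2s},$$
we have
$$\mathcal R_n(\mu)\ge(1-\eta)^2\,\mathcal E\,\Big(1-\eta-C\sqrt{n\mathcal E/V(m)}\Big). \tag{6}$$

This implies the theorem. For the first claim, take $m=\max(m_n,m_0)$ and let $\mathcal E$ be a small multiple of $\mathcal E_m$. For the second, take $m=\lceil(1+\eta)m_n\rceil$ and $\mathcal E=\mathcal E_m$. Rapid variation gives $n\mathcal E/V(m)\to0$, and we then let $\eta\to0$.

**1. A central density.** Take a near-minimizer in the definition of $R_0$. Mix it, with a small weight, with a smooth density on $r\mathbb B$ that is positive in the interior and has supremum less than $M$. This gives a density $f^0$ and $c_0>0$ such that
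$$|f^0|_s^2\le R_0^2+\eta,\qquad f^0\le M-c_0,\qquad f^0\ge2c_0\ \text{ on }(1-\eta/2)r\mathbb B .$$

**2. Perturbations that the design hardly sees.** Since $\Pi_k\subset\Pi_{k+2}$, some $k\in\{m-1,m\}$ satisfies $V(m)=m^{d+1}I_k$. Take $P_j,e_j$ as in (2), and $\mathcal W_k$ from Lemma 5.3 with $p=2s+2d+4$. Choose a basis $\psi_1,\dots,\psi_L$ of $\mathcal W_k$ such that the functions
$$F_{jl}(\xi)=i^kP_j(\xi/|\xi|)\,\psi_l(r_1|\xi|)$$
are orthonormal in $\mathbb L^2(d\xi/(2\pi)^D)$. Note that $L\ge cm$.

Each $F_{jl}$ is a polynomial times $J_\nu(r_1|\xi|)/|\xi|^\nu$. The latter is a multiple of the Fourier transform of $(r_1^2-|a|^2)_+^{\nu-D/2}$. Hence $F_{jl}$ is the transform of a real function supported in $r_1\mathbb B$, with integral zero.

Set $\theta_j^2=\mathcal E/(Le_jI_k)$. If $I_k=\infty$, set instead $\theta_j^2=\mathcal E/L$ for one $j$ with $e_j=0$, and $\theta_j=0$ otherwise. In both cases $\sum_{j,l}\theta_j^2=\mathcal E$. For a sign vector $\epsilon=(\epsilon_{jl})$, let $F_\epsilon=\sum_{j,l}\epsilon_{jl}\theta_jF_{jl}$. Polar coordinates and Lemma 5.3 give
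$$(2\pi)^{-D}\!\int|\xi|^{2s}|F_\epsilon|^2\le\Big(\frac{(1+4\eta)m}{r_1}\Big)^{2s}\mathcal E,\qquad\int_{\mathbb R}|F_{jl}(tz)|^2dt\le\frac{C\,P_j(z)^2}{m^{d}}. \tag{7}$$
With the Cauchy–Schwarz inequality, they also give $\int(1+|\xi|)|F_\epsilon|\le m^C$.

**3. Flattening.** These perturbations may have high peaks. We spread them by a random phase, in the spirit of [12]. Let $\chi$ be Lipschitz, equal to $1$ on $[0,1]^D$ and supported in $[-1,2]^D$. With $(\phi_v)_{v\in\mathbb Z^D}$ independent and uniform on $[0,2\pi]$, set
$$\Psi(\xi)=\sum_v\phi_v\{\chi(\delta\xi-v)-\chi(-\delta\xi-v)\}.$$
This function is odd and $C\delta$-Lipschitz. When $|\delta\xi|_\infty>2$, one of the $\phi_v$ has coefficient exactly $1$, so $\mathbb Ee^{i\Psi(\xi)}=0$.

Let $\kappa$ be a real even Schwartz function with integral $1$, whose inverse Fourier transform is supported in $\eta r\mathbb B$. Put $\Xi=\kappa*e^{i\Psi}$, and fix $\delta$ so small that $|\Xi-e^{i\Psi}|\le\eta$ everywhere. Then $h_\epsilon=\mathcal F^{-1}(\Xi F_\epsilon)$ is real, has integral zero, and is supported in $(1-\eta)r\mathbb B$.

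For fixed $\epsilon$ and $a$, we can write $h_\epsilon(a)=\int e^{i\Psi}H$, where $H=(2\pi)^{-D}\kappa*(F_\epsilon e^{-ia\cdot})$ satisfies $\|H\|^2\le C\mathcal E$. The mean of this integral is $O(\sqrt{\mathcal E})$, since only a bounded set of $\xi$ contributes.

Changing $\phi_v$ changes the integral by at most $C\|H1_{E_v}\|$, where the sets $E_v$ have bounded volume and bounded overlap. McDiarmid's inequality therefore gives
$$\mathbb P(|h_\epsilon(a)|>c_0/2)\le2e^{-cm^{2s}}.$$
As $h_\epsilon$ is $m^C$-Lipschitz, a union bound over a grid gives $\mathbb P(\|h_\epsilon\|_\infty>c_0)\le\eta/2$ for $m\ge m_0$. By Fubini's theorem, we can fix $\Psi$ so that $\|h_\epsilon\|_\infty\le c_0$ for a proportion at least $1-\eta/2$ of the sign vectors. We call these vectors *good*.

**4. Membership in $\mathcal S$.** For good $\epsilon$, the function $f^\epsilon=f^0+h_\epsilon$ is a density bounded by $M$. By (7), $|h_\epsilon|_s^2\le R^2-R_0^2-2\eta$.

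Split the cross term in $|f^0+h_\epsilon|_s^2$ at the frequency $\sqrt m$. The low part is $O(m^{s/2}\|h_\epsilon\|)=O(m^{-s/2})$. The high part tends to zero uniformly because $|f^0|_s<\infty$. So $f^\epsilon\in\mathcal S$ for $m\ge m_0$.

**5. Assouad's argument** (see [23]). Let two good vectors differ only at $(j,l)$. Given $Z=z$, the two densities of $U$ coincide outside $[-(1-\eta)r,(1-\eta)r]$. On that interval they are bounded below by a constant, by Steps 1 and 3. Their difference has Fourier transform $\pm2\theta_j(\Xi F_{jl})(tz)$.

By Plancherel's identity and (7), the $\chi^2$-divergence for one observation is at most
$$C\theta_j^2e_jm^{-d}\le C\mathcal E/V(m).$$
The total variation distance between the two sample laws is thus at most $\tau=C\sqrt{n\mathcal E/V(m)}$.

For an estimator $\widetilde f$, let $t_{jl}$ be the real part of the coefficient of $\Xi^{-1}\mathcal F(\widetilde f-f^0)$ on $F_{jl}$. Since $|\Xi|\ge1-\eta$, Bessel's inequality gives
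$$\|\widetilde f-f^\epsilon\|^2\ge(1-\eta)^2\sum_{j,l}(t_{jl}-\epsilon_{jl}\theta_j)^2 .$$
Because $(t-\theta)^2+(t+\theta)^2\ge2\theta^2$, the risks of $t_{jl}$ at two such neighbors add up to at least $2\theta_j^2(1-\tau)$. In each direction $(j,l)$, a proportion at least $1-\eta$ of the edges of the cube have two good endpoints. Summing over good vectors and dividing by the size of the cube gives (6). ∎

### 5.6. Proofs of Propositions 4.1 and 4.2

Let $Q$ be the law of $\pm Z$ with an independent uniform sign, so that $\mathbb EP(Z)^2=\int P^2dQ$ for $P\in\Pi_m$. Under $x\mapsto z(x)$, $d\sigma$ is proportional to $\langle x\rangle^{-d-1}dx$. The absolutely continuous part of $Q$ therefore has a $\sigma$-density $g$ with $g(z(x))\propto f_X(x)\langle x\rangle^{d+1}$.

Fix $z\in\mathbb S$. Let $\mathcal C(z,t)$ be the cap of angular radius $t$, and let $t(y)$ be the angle between $y$ and the line $\mathbb Rz$. For a large fixed integer $p$, define
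$$L_k(y)=\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^{2p},\qquad\cos\theta=z\cdot y .$$
This is an even polynomial in $y$ of degree $2p(k-1)$, with $L_k(z)=1$ and $0\le L_k\le C(1+kt(y))^{-2p}$. Take $k=\lceil m/(2p)\rceil$ and multiply by a power of $z\cdot y$ to get an element of $\Pi_m$. Then
$$K_m(z)^{-1}\le C\int(1+mt(y))^{-4p}\,dQ(y). \tag{8}$$

*Proposition 4.1.* The stated condition means that $\int d\sigma/g<\infty$. By (2), $\sum_je_j=N_m$, so $I_m\ge N_m$. By the Cauchy–Schwarz inequality, $e_j^{-1}\le\int P_j^2g^{-1}d\sigma$, so $I_m\le N_m\int d\sigma/g$. If the integral is finite, then $V(m)\asymp m^{2d+1}$.

Conversely, (8) and Lebesgue's differentiation theorem give $\liminf_m m^{-d}K_m(z)\ge c/g(z)$ for almost every $z$. If the integral is infinite, Fatou's lemma gives $V(m)/m^{2d+1}\to\infty$. Corollary 3.6 concludes in both cases.

*Proposition 4.2.* Here $g(y)\asymp|y_0|^{\gamma-1}$, so
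$$Q(\mathcal C(z,t))\asymp t^d(|z_0|+t)^{\gamma-1},\qquad 0<t\le\pi .$$
In particular, $Q$ is doubling. We show that $K_m(z)\asymp1/Q(\mathcal C(z,1/m))$, as is classical for doubling weights [17]. The lower bound follows from (8) by summing over dyadic shells, for $p$ large enough.

For the upper bound, let $P\in\Pi_m$ and let $y^*$ maximize $|PL_m|$ on $\mathbb S$. By Bernstein's inequality on great circles, $|PL_m|\ge|P(z)|/2$ on $\mathcal C(y^*,c/m)$. Hence
$$\int P^2dQ\ge cP(z)^2(1+mt(y^*))^{4p}Q(\mathcal C(y^*,c/m))\ge cP(z)^2Q(\mathcal C(z,1/m)),$$
where the last step uses doubling and the symmetry of $Q$.

Thus $I_m\asymp m^d\int_0^1(u+1/m)^{1-\gamma}du$. So $V(m)$ is of order $m^{2d+1}$, $m^{2d+1}\log m$ or $m^{2d-1+\gamma}$ in the three cases, and Corollary 3.6 applies. ∎

### 5.7. Proof of Proposition 4.3

We use the method of weighted polynomials [20]. Put $y_t=t/\langle t\rangle$, and let $G_t$ be the Green function of $\mathbb C\setminus[-y_t,y_t]$ with pole at infinity. For $x>0$,
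$$G_t(\pm y_x)=\operatorname{arcsinh}\Big(y_x\sqrt{(t^{-2}-x^{-2})_+}\Big),\qquad G_t(1)=\operatorname{arcsinh}(1/t). \tag{9}$$

**Case (i).** For $b'>0$, define $\tau$ and $\Lambda_{b'}(m)$ by
$$\Lambda_{b'}(m)=\frac{2m(\rho+1)}{\rho\tau}=\frac{b'\tau^\rho}{W}. \tag{10}$$
Then $\Lambda_{b'}(m)$ is a constant times $(b'm^\rho)^{1/(\rho+1)}$. It suffices to prove that $\log I_m\sim\Lambda_b(m)$. Indeed, $V$ is then rapidly varying and $\Lambda_b(m_n)\sim\log n$, so (10) gives the stated formula.

Let $\varpi(dt)=(\rho+1)\tau^{-\rho-1}t^\rho dt$ on $(0,\tau)$, and set $G=\int G_t\,\varpi(dt)$. Since $\int_0^1u^{\rho-1}\sqrt{1-u^2}\,du=W/\rho$,
$$2m\int\sqrt{(t^{-2}-x^{-2})_+}\ \varpi(dt)\le b'x^\rho,$$
with equality for $x\le\tau$. For any fixed $t_0$, the range $t\le t_0$ contributes $O(1)$. For $x>t>t_0$, the ratio of $G_t(y_x)$ to the square root tends to $1$ as $t_0\to\infty$. So for every $b''<b'$,
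$$2mG(y_x)\le b'x^\rho\ \ (x\ge0),\qquad 2mG(y_x)\ge b''x^\rho-C\ \ (x\le\tau),\qquad 2mG(1)\le\Lambda_{b'}(m). \tag{11}$$

*Upper bound for $I_m$.* Let $b<b''<b'$ and $P\in\Pi_m$. The function $\langle x\rangle^mP(z(x))$ is a polynomial of degree at most $m$. On any cube, its square is at most $(m+1)^{2d}$ times its mean square, by expansion in Legendre polynomials. On a cube of side $1/m$, the factor $\langle x\rangle^m$ varies by a bounded ratio. Therefore
$$P(z(x))^2\le Cm^{3d}e^{b''|x|^\rho}\,\mathbb EP(Z)^2. \tag{12}$$

For a unit vector $e\in\mathbb R^d$, the function
$$q(y)=P\big(\sqrt{1-y^2},ye\big)^2+P\big(-\sqrt{1-y^2},ye\big)^2$$
is a polynomial of degree at most $2m$, and $q(\pm y_x)=P(z(xe))^2+P(z(-xe))^2$.

The function $\log|q|-2mG$ is subharmonic off $[-y_\tau,y_\tau]$ and bounded above near infinity. By the maximum principle, it is at most its maximum on that interval. With (11) and (12), this gives
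$$q(y)\le Cm^{3d}e^{\Lambda_{b'}(m)}\,\mathbb EP(Z)^2,\qquad y\in[-1,1].$$
Since $e$ is arbitrary, $I_m\le Cm^{3d}e^{\Lambda_{b'}(m)}$.

*Lower bound for $I_m$.* Let $b'<b$ and fix an integer $L$. Set $t_j=j\tau/L$ and $k_j=\lfloor m\,\varpi((t_{j-1},t_j])\rfloor$. With $T_k$ the Chebyshev polynomials, consider
$$P(z)=z_1^{\,m-\sum_jk_j}\prod_{j=1}^LT_{k_j}(z_1/y_{t_j})\in\Pi_m .$$
We have $|T_k(y/y_t)|\le e^{kG_t(y)}$. Moreover $G_t(y)$ increases with $|y|$ and decreases with $t$. So (11) gives $P(z(x))^2\le e^{b'|x|^\rho}$, and hence $\mathbb EP(Z)^2\le C$.

At $z^*=(0,1,0,\dots,0)$,
$$\log P(z^*)^2\ge2\sum_jk_j\operatorname{arcsinh}(1/t_j)-2L\log2 .$$
Divide by $\Lambda_{b'}(m)=2m\int t^{-1}\varpi(dt)$. The right side then tends to $1$ as $m\to\infty$ and then $L\to\infty$. By (2),
$$I_m\ge\frac{\int P^2d\sigma}{\mathbb EP(Z)^2}\ge\frac{P(z^*)^2}{N_m\,\mathbb EP(Z)^2}.$$
Letting $b'\to b$ in both bounds proves that $\log I_m\sim\Lambda_b(m)$.

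**Case (ii).** Fix $t<x_0$. For large $m$, (12) holds on $\{|x|\le t\}$ without the exponential factor. The same maximum principle, with $G=G_t$, gives $I_m\le Cm^{3d}e^{2m\operatorname{arcsinh}(1/t)}$.

Conversely, $P(z)=T_m(z_1/y_{x_0})$ satisfies $|P(Z)|\le1$ and $P(z^*)=\cosh(m\operatorname{arcsinh}(1/x_0))$. Thus $\log I_m\sim2m\operatorname{arcsinh}(1/x_0)$, which proves the claim. ∎

## 6. Conclusion

For compactly supported Sobolev densities, the design of a random coefficient model affects the minimax rate only through the sequence $V(m)$. One warped estimator attains that rate for all designs and all smoothness levels. When $V$ is rapidly varying, a choice of unit brings it arbitrarily close to the exact minimax constant.

Our results use the compact support of the coefficients and concern the quadratic risk. We have not determined the exact constant under polynomial tails. It would also be interesting to find the analogue of $V$ for unbounded coefficients, which would connect these results with those of [7, 10].
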